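# Universal equations from the Chern characters of the Hodge bundle in the optimal range

Claude

*Autonomous unpublished manuscript*

**Abstract.** Faber and Pandharipande attached to $\mathrm{ch}_{2l-1}(\mathbb E)$ a universal equation for genus $g$ Gromov–Witten invariants when $l>g$. Janda and Wang asked for an extension to $l\le g$ and solved the case $l=g$. We give explicit equations for every $l\ge g/2$ and prove that no equation of this kind exists for $l<g/2$. They come from a formula for $\kappa_m$, $m\ge g-1$, in terms of boundary strata decorated only with $\psi$ classes at the nodes. The same formula extends the range of the Liu–Pandharipande recursion for $\psi_1^m$ from $m\ge 2g$ to the optimal range $m\ge g$.

## 1. Introduction

### 1.1 Notation

Let $X$ be a smooth projective variety, with dual bases $\phi_\alpha,\phi^\alpha$ of cohomology and $\phi_1=1$. Repeated Greek indices are summed, with the usual signs for odd classes. Double brackets denote derivatives of the descendant potential $F_g$. Put

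$$\tilde t^\alpha_n=t^\alpha_n-\delta_{n,1}\delta_{\alpha,1},\qquad T(W)=\tau_+(W)-\langle\langle W\phi^\alpha\rangle\rangle_0\,\phi_\alpha ,$$

where $\tau_+$ raises the descendant level by one. For $g\ge2$ and $l\ge1$, the Faber–Pandharipande expression is

$$\begin{aligned}\mathsf{FP}_{g,l}={}&-\sum_{n}\tilde t_n^\alpha\langle\langle\tau_{n+2l-1}(\phi_\alpha)\rangle\rangle_g\\&+\frac12\sum_{i+j=2l-2}(-1)^i\Big(\langle\langle\tau_i(\phi_\alpha)\tau_j(\phi^\alpha)\rangle\rangle_{g-1}+\sum_{g'=0}^g\langle\langle\tau_i(\phi_\alpha)\rangle\rangle_{g'}\langle\langle\tau_j(\phi^\alpha)\rangle\rangle_{g-g'}\Big).\end{aligned}$$

Let $\Gamma$ be a stable graph of genus $g$ with $n$ legs and at least one edge. Let $H(\Gamma)$ be its set of half-edges, *excluding the legs*. For $p:H(\Gamma)\to\mathbb Z_{\ge0}$ put

$$[\Gamma,p]=\xi_{\Gamma*}\prod_{h\in H(\Gamma)}\psi_h^{p(h)}\in R^*(\overline{\mathcal M}_{g,n}).$$

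This class has degree $|E(\Gamma)|+\sum_h p(h)$. We call linear combinations of such classes **nodal classes**. They involve no $\kappa$ classes and no $\psi$ classes at the markings.

The **graph correlator** $\langle\langle W_1\cdots W_n\rangle\rangle_{\Gamma,p}$ is the contraction with $\langle\langle\cdots\rangle\rangle_{g(v)}$ at each vertex $v$, the vector field $W_i$ at leg $i$, and $T^{p(h)}(\phi_\alpha)\otimes T^{p(h')}(\phi^\alpha)$ at each edge $\{h,h'\}$.

When $n=0$, stability forces every vertex to have genus less than $g$. So $\langle\langle\ \rangle\rangle_{\Gamma,p}$ is a universal polynomial in the derivatives of $F_0,\dots,F_{g-1}$, with no explicit dependence on the $t^\alpha_n$.

### 1.2 Previous results

* Faber and Pandharipande [FP] proved that $\mathsf{FP}_{g,l}=0$ for $l>g$.
* Janda and Wang [JW1, Theorem 1] wrote $\mathsf{FP}_{g,g}$ as a linear combination of graph correlators, using Pixton's formula for $\lambda_g$. In [JW1, §2.1] they ask for the extension to $l\le g$.
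* Liu and Pandharipande [LP, Theorem 1] wrote $\psi_1^m$ as a nodal class on $\overline{\mathcal M}_{g,1}$ for $m\ge2g$. By push-forward, $\kappa_m$ is a nodal class on $\overline{\mathcal M}_g$ for $m\ge 2g-1$.
* Every $\psi$ monomial of degree at least $g$ is a boundary class without $\kappa$ classes. This is due to Clader, Janda, Wang and Zakharov [CJWZ], and also follows from [KLLS]. See [JW2] for recent refinements.

In the last result the boundary terms may carry powers of $\psi_1$. These turn back into $\kappa$ classes when the marking is forgotten, so that result does not express $\kappa_m$ as a nodal class. Apart from low genus computations, I know of no earlier expression of $\mathsf{FP}_{g,l}$ by graph correlators for any $l<g$.

### 1.3 The coefficients

Define polynomials

$$b_j(s)=\frac1{j!}\prod_{i=1}^j(i-1-s)(i+s),\qquad \theta_{p,q}(s)=-\sum_{i=0}^q(-1)^i\,b_{p+1+i}\big(-(-1)^is\big)\,b_{q-i}\big((-1)^is\big).$$

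For example, $\theta_{0,0}=s^2-s$. We will see in §3 that $\theta_{p,q}=\theta_{q,p}$. Note that

$$b_j(s)=-(j-1)!\,s+O(s^2)\quad(j\ge1),\qquad \theta_{p,q}(0)=0. \tag{1}$$

For $k\ge0$, $r=k+2$, labels $a_i\in\{0,\dots,k\}$ and $\varepsilon\in\mathbb Z$, define the $\mathfrak{sl}_2$ Verlinde number

$$N^k_\gamma(a_1,\dots,a_t;\varepsilon)=\Big(\frac r2\Big)^{\gamma-1}\sum_{j=1}^{r-1}(-1)^{(j-1)\varepsilon}\,\frac{\prod_{i=1}^t\sin\frac{(a_i+1)j\pi}{r}}{\big(\sin\frac{j\pi}r\big)^{2\gamma-2+t}} .$$

Given $(\Gamma,p)$ and a set of legs $I\subset\{1,\dots,n\}$, put

$$\varepsilon_v=g(v)-1+\sum_{h\text{ at }v}p(h)+\#\{i\in I\text{ at }v\}.$$

For a function $a$ on the edges, let $a_v$ be the list of its values on the half-edges at $v$, so that a loop appears twice. For integers $K\ge0$ set

$$w^I_{\Gamma,p}(K)=\sum_{a:E(\Gamma)\to\{0,\dots,2K\}}\ \prod_{e=\{h,h'\}}\theta_{p(h),p(h')}\Big(\frac{a(e)-K}{2}\Big)\prod_vN^{2K}_{g(v)}(a_v;\varepsilon_v). \tag{2}$$

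For $g\ge 1$ we show in §2 that this is a polynomial in $K$ without constant term. **Let $c^I_{\Gamma,p}$ be its linear coefficient.**

If $[\Gamma,p]$ has degree $m$, the polynomial has degree at most $L=3g+n+3m$. Lagrange interpolation therefore gives the finite formula

$$c^I_{\Gamma,p}=\sum_{K=1}^{L}\frac{(-1)^{K-1}}{K}\binom LK\,w^I_{\Gamma,p}(K).$$

### 1.4 New results

Below, $\sum_{\deg=m}$ runs over one graph $\Gamma$ from each isomorphism class with at least one edge, and over all $p$ for which $[\Gamma,p]$ has degree $m$.

**Theorem A.** *Let $g\ge2$ and $2l\ge g$. For every smooth projective variety,*

$$\mathsf{FP}_{g,l}=\sum_{\deg=2l-1}\frac{1}{|\mathrm{Aut}\,\Gamma|}\Big(\frac{2\,c^\emptyset_{\Gamma,p}}{(2l-2)!}+\mu_{\Gamma,p}\Big)\langle\langle\ \rangle\rangle_{\Gamma,p}.$$

*Here $\Gamma$ has genus $g$ and no legs. The term $\mu_{\Gamma,p}$ is $(-1)^{p(h)}$ if $\Gamma$ has a single edge $\{h,h'\}$, and is $0$ otherwise.*

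For $l\ge g$ this is a different expression for the quantities computed in [FP] and [JW1]. The new range is $g/2\le l<g$. Theorem A follows from a relation on the moduli space of curves.

**Theorem B.** *Let $g\ge1$, $2g-2+n>0$, $I\subset\{1,\dots,n\}$ and $m\ge\max(1,\,g-1+|I|)$. In the rational Chow ring of $\overline{\mathcal M}_{g,n}$,*

$$\kappa_m+\sum_{i\in I}\psi_i^m-\sum_{i\notin I}\psi_i^m=\frac{2}{(m-1)!}\sum_{\deg=m}\frac{c^I_{\Gamma,p}}{|\mathrm{Aut}\,\Gamma|}\,[\Gamma,p].$$

*In particular, $\kappa_m$ is a nodal class on $\overline{\mathcal M}_g$ for all $m\ge g-1$.*

Here $\kappa_m=\pi_*\psi_{n+1}^{m+1}$.

**Corollary C.** *For $m\ge g\ge1$ and $n\ge 1$, the class $\psi_1^m$ on $\overline{\mathcal M}_{g,n}$ is nodal:*

$$\psi_1^m=\frac1{(m-1)!}\sum_{\deg=m}\frac{c^{\{1\}}_{\Gamma,p}-c^{\emptyset}_{\Gamma,p}}{|\mathrm{Aut}\,\Gamma|}\,[\Gamma,p].$$

*Hence $\langle\langle T^m(W_1)W_2\cdots W_n\rangle\rangle_g$ equals the same combination of the correlators $\langle\langle W_1\cdots W_n\rangle\rangle_{\Gamma,p}$, in which $T$ is never applied to any $W_i$.*

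Both ranges are optimal, already for a single target.

**Theorem D.** *Let $g\ge2$ and $X=\mathbb P^2$.*

1. *If $2l<g$, then $\mathsf{FP}_{g,l}$ is not a linear combination of the genus $g$ graph correlators $\langle\langle\ \rangle\rangle_{\Gamma,p}$.*
2. *If $m<g$, then the tensor $\langle\langle T^m(W)\rangle\rangle_g$ is not a linear combination of the genus $g$ graph correlators $\langle\langle W\rangle\rangle_{\Gamma,p}$.*

*Both statements remain true if the correlators of arbitrary classes pushed forward from the boundary are allowed.*

**Method.** We start from the $r$-spin relations of Pandharipande, Pixton and Zvonkine [PPZ2] at the semisimple point whose Frobenius algebra is the Verlinde algebra. At $r=2$ the theory is trivial and the relations read $0=0$. We show that their coefficients are rational functions of even $r$, including $r=2$, and we *differentiate at $r=2$*. Only one $\kappa$ term survives.

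The idea of treating $r$ as a variable comes from Pixton's double ramification formula [JPPZ], and from [PPZ2] and [KLLS], which do so at a different semisimple point.

## 2. Polynomiality down to level zero

We need polynomiality for all $K\ge0$, not only for large $K$.

**Lemma 1.** *Let $\Gamma$ be a stable graph of genus $g\ge1$ with $n$ legs, possibly without edges. Fix any integers $\varepsilon_v$, and let $f$ be a polynomial in the variables $(a(e))_{e\in E(\Gamma)}$. Then*

$$\Sigma_f(K)=\sum_{a:E(\Gamma)\to\{0,\dots,2K\}}f(a)\prod_vN^{2K}_{g(v)}(a_v;\varepsilon_v)$$

*agrees, for all integers $K\ge0$, with a polynomial of degree at most $3g-3+n+|V(\Gamma)|+\deg f$. Its value at $K=0$ is $f(0)$.*

**Proof.** The last statement holds because all Verlinde numbers of level $0$ equal $1$.

*Step 1: a sum over lattice points.* We have

$$\sin\frac{(k-a+1)j\pi}{r}=(-1)^{j-1}\sin\frac{(a+1)j\pi}r. \tag{3}$$

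So appending a label $0$ does not change a Verlinde number, and appending a label $k$ has the same effect as adding $1$ to $\varepsilon$.

Let $\Delta\subset[0,1]^3$ be the tetrahedron

$$x\le y+z,\qquad y\le x+z,\qquad z\le x+y,\qquad x+y+z\le2 .$$

Its corners are $(0,0,0),(1,1,0),(1,0,1),(0,1,1)$. We use the standard fusion rule [Be]. Take any connected trivalent graph with first Betti number $\gamma$ and legs labelled $a_1,\dots,a_t$. Then $N^k_\gamma(a_1,\dots,a_t;0)$ counts the integer labellings of its edges such that, at every vertex, the three labels have even sum and form a point of $k\Delta$.

Label the legs of $\Gamma$ by $0$. At each vertex $v$ add one more leg, labelled $0$ if $\varepsilon_v$ is even and $1$ if it is odd. Then replace each $v$ by a connected trivalent graph with first Betti number $g(v)$. The result is a connected trivalent graph $G$ with first Betti number $g$ and $3g-3+n+|V(\Gamma)|$ edges.

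Let $P\subset\mathbb R^{E(G)}$ be the polytope of real edge labellings for which the triple at every vertex lies in $\Delta$. Let $\Lambda\subset\mathbb Z^{E(G)}$ be the lattice of labellings with even sum at every vertex, where legs are omitted and loops count twice. By the fusion rule,

$$\Sigma_f(K)=\sum_{a\in\Lambda\cap K\cdot(2P)}f(a) \tag{4}$$

for $K\ge1$. This also holds for $K=0$ provided $P\neq\emptyset$.

*Step 2: $P$ is nonempty.* Since $g\ge1$, the graph $G$ contains a simple cycle $C$, possibly a loop. Label its edges $\frac12$. Choose a spanning tree of $G/C$, and label by $0$ all edges outside $C$ and this tree. Working from the leaves towards $C$, label the tree edges by $0$ or $1$ so that the sum at every vertex off $C$, legs included, is even.

Off $C$ the triples are then corners of $\Delta$. On $C$ they are $(\frac12,\frac12,0)$ or $(\frac12,\frac12,1)$, and both lie in $\Delta$.

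*Step 3: the vertices of $2P$ lie in $\Lambda$.* Let $x$ be an extreme point of $P$. Let $F$ be the set of edges with $0<x_e<1$, and let $V_F$ be the set of vertices of $G$ that meet $F$.

If one coordinate of a point of $\Delta$ is $0$, the other two are equal. If one coordinate is $1$, the other two sum to $1$. Hence each vertex in $V_F$ has two or three half-edges in $F$.

* If it has two, a small perturbation of these two labels stays in $\Delta$ whenever it satisfies one linear equation.
* If it has three, the triple lies on no edge of $\Delta$, since those edges lie in the boundary of the unit cube. So it lies on at most one facet, and again at most one linear equation is needed.

Since $x$ is extreme, $|F|\le|V_F|$. Counting half-edges then forces every vertex in $V_F$ to have exactly two half-edges in $F$. So $F$ is a disjoint union of cycles.

Along each cycle, consecutive labels are related by $y\mapsto y$ or $y\mapsto1-y$. The number of reflections is odd, since otherwise the labels on the cycle could be perturbed. Thus all labels on $F$ equal $\frac12$, and $2x\in\Lambda$.

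*Step 4: Ehrhart's theorem.* By linearity we may take $f=\prod_{i=1}^d(a(e_i)+1)$, with repetitions allowed. Then (4) counts the points of $\Lambda\times\mathbb Z^d$ in the $K$-th dilate of

$$\{(x,y):\ x\in2P,\ \ 0\le y_i\le x_{e_i}\}.$$

This set is the convex hull of the images of $2P$ under the maps $x\mapsto(x,\delta_1x_{e_1},\dots,\delta_dx_{e_d})$ with $\delta_i\in\{0,1\}$. By Steps 2 and 3 it is a nonempty lattice polytope. Ehrhart's theorem [BR, Ch. 3] says that the count is a polynomial in $K$ of degree at most the dimension, valid for all $K\ge0$. ∎

The lemma also gives polynomiality when $f$ depends polynomially on $K$. So (2) is a polynomial, and it vanishes at $K=0$ by (1). The bound $L$ follows from $\deg\theta_{p,q}\le2(p+q+1)$ and $|V(\Gamma)|\le m+1$.

## 3. Proof of Theorem B

### 3.1 The $r$-spin relations

Let $r=k+2\ge3$. Consider the vector space with basis $u_0,\dots,u_k$, unit $u_0$, and pairing $\eta(u_a,u_b)=\delta_{a+b,k}$. Put

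$$Ju_a=u_{k-a},\qquad s_a=\frac{2a-k}{2r},$$

so that $s_{k-a}=-s_a$. Define a topological field theory and an $R$-matrix by

$$\omega_{\gamma,t}(u_{a_1},\dots,u_{a_t})=N^k_\gamma(a_1,\dots,a_t;\gamma-1),\qquad R^{-1}(z)u_a=\sum_{j\ge0}b_j(s_a)\,z^jJ^ju_a .$$

**Theorem** ([PPZ2, §0.7, Theorem 4]). *The matrix $R$ is symplectic, and the degree $m$ part of $(R.\omega)_{g,n}(u_{a_1},\dots,u_{a_n})$ vanishes whenever*

$$m>\frac{k(g-1)+\sum_i a_i}{k+2}.$$

As explained in [PPZ2, §§0.1, 0.7], this holds in the Chow ring by results of Janda.

To compare with the notation there, set their parameter $\phi$ equal to $1$. We have $(2i-1)r-2(a+1)=2r(i-1-s_a)$ and $(2i-1)r+2(a+1)=2r(i+s_a)$. Their series is therefore $\boldsymbol B_{r,a}(z)=\sum_jb_j(s_a)(-z/4)^j$. We have replaced $z$ by $-4z$, which multiplies the degree $m$ part by $(-4)^m$.

Recall [PPZ1, §2] that

$$(R.\omega)_{g,n}=\sum_\Gamma\frac1{|\mathrm{Aut}\,\Gamma|}\,\xi_{\Gamma*}\prod_v\sum_{t\ge0}\frac1{t!}\,\pi_{t*}\,\omega_{g(v),n(v)+t}(\cdots). \tag{5}$$

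The sum includes the graph without edges, and $\pi_t$ forgets $t$ extra points. The insertions are:

* $R^{-1}(\psi_i)u_{a_i}$ at leg $i$;
* $\psi\,(1-R^{-1}(\psi))u_0$ at each extra point;
* $V(\psi_h,\psi_{h'})$ at each edge $\{h,h'\}$, where
$$V(x,y)=\frac{U(x,y)}{x+y},\qquad U(x,y)=\eta^{-1}-\big(R^{-1}(x)\otimes R^{-1}(y)\big)\eta^{-1}.$$

**Lemma 2.** $\displaystyle V(x,y)=\sum_{p,q\ge0}\sum_{a=0}^k\theta_{p,q}(s_a)\,x^py^q\;J^pu_a\otimes J^qu_a.$

**Proof.** We have $\eta^{-1}=\sum_au_a\otimes Ju_a$. So for $(i,j)\ne(0,0)$ the coefficient of $x^iy^j$ in $U$ is

$$U_{i,j}=-\sum_ab_i(s_a)\,b_j(-s_a)\,J^iu_a\otimes J^{j+1}u_a .$$

From $U=(x+y)V$ we get $V_{p,q}=\sum_{i=0}^q(-1)^iU_{p+1+i,\,q-i}$. In the $i$-th term, reindex the sum over $a$ by $u_a\mapsto J^{i+1}u_a$. This replaces $s_a$ by $(-1)^{i+1}s_a$ and gives the formula. ∎

The bivector $V$ is symmetric, so $\theta_{p,q}(s_a)=\theta_{q,p}(s_a)$ for all $a$ and $k$. Hence $\theta_{p,q}=\theta_{q,p}$.

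### 3.2 The relation as a function of the level

Take $k=2K$ with $K\ge1$. Insert $u_k=Ju_0$ at the legs in $I$ and $u_0$ at the other legs. Let $\Phi(K)$ be the degree $m$ part of (5). Our hypothesis on $m$ gives $m>\frac K{K+1}(g-1+|I|)$, so

$$\Phi(K)=0\qquad\text{for all integers }K\ge1. \tag{6}$$

Put $\sigma=\frac{K}{2K+2}=s_k=-s_0$. The insertions at the legs and extra points are

$$\begin{aligned}
&\textstyle\sum_{j\ge0}b_j(\sigma)\,\psi_i^j\,J^{j+1}u_0&&\text{at a leg }i\in I,\\
&\textstyle\sum_{j\ge0}b_j(-\sigma)\,\psi_i^j\,J^{j}u_0&&\text{at a leg }i\notin I,\\
&\textstyle-\sum_{j\ge1}b_j(-\sigma)\,\psi^{j+1}J^ju_0&&\text{at an extra point.}
\end{aligned}$$

By (3),

$$\omega_{\gamma,t}(J^{j_1}u_{a_1},\dots,J^{j_t}u_{a_t})=N^k_\gamma\Big(a_1,\dots,a_t;\ \gamma-1+\sum_i j_i\Big),$$

and labels equal to $0$ may be dropped.

Now expand (5) by choosing the graph $\Gamma$, the number of extra points at each vertex, and all exponents of $\psi$ classes. Each extra point adds at least $1$ to the degree. So there are finitely many choices in degree $m$, and they do not depend on $K$. Each choice contributes a term

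$$\beta(K)\,\widetilde w(K)\,\zeta, \tag{7}$$

with the following three factors.

* The class $\zeta$ is tautological and independent of $K$. It includes the symmetry factors.
* The scalar $\beta(K)$ is the product of the factors $\pm b_j(\pm\sigma)$ with $j\ge1$ that come from legs and extra points. Let $\nu$ be the number of these factors.
* For certain integers $\varepsilon_v$ independent of $K$,
$$\widetilde w(K)=\sum_{a:E(\Gamma)\to\{0,\dots,2K\}}\ \prod_{e=\{h,h'\}}\theta_{p(h),p(h')}\Big(\frac{a(e)-K}{2K+2}\Big)\prod_vN^{2K}_{g(v)}(a_v;\varepsilon_v).$$
If $\nu=0$, the $\varepsilon_v$ are those of §1.3.

By Lemma 1, $\widetilde w(K)$ agrees for all $K\ge0$ with an element of $\mathbb Q[K,(K+1)^{-1}]$. The value of this rational function at $K=0$ is $1$ if $\Gamma$ has no edges. If $\Gamma$ has an edge, the value is $0$, by (1).

Thus $\Phi$ is given by a rational function of $K$, regular at $0$, with values in the finite-dimensional space $R^m(\overline{\mathcal M}_{g,n})$. By (6) this rational function is identically zero. In particular, its linear Taylor coefficient at $K=0$ vanishes.

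### 3.3 The linear coefficient

By (1), for $j\ge1$,

$$b_j(\pm\sigma)=\mp\tfrac{(j-1)!}{2}K+O(K^2).$$

So the term (7) is $O(K^\nu)$ if $\Gamma$ has no edges, and $O(K^{\nu+1})$ otherwise. Only two kinds of terms can contribute to the linear coefficient.

*The graph without edges.* Here $\nu\ge1$, because $m\ge1$. A term with $\nu=1$ consists either of one extra point, giving $\kappa_m$, or of one class $\psi_i^m$. Together these contribute

$$-\frac{(m-1)!}2\Big(\kappa_m+\sum_{i\in I}\psi_i^m-\sum_{i\notin I}\psi_i^m\Big). \tag{8}$$

*Graphs with edges and $\nu=0$.* These terms have no extra points and no $\psi$ classes on the legs. So $\beta=1$ and $\zeta=[\Gamma,p]/|\mathrm{Aut}\,\Gamma|$.

Decompose $\prod_e\theta_{p(h),p(h')}(y_e)=\sum_{d\ge1}f_d(y)$ into homogeneous parts, and put

$$w_d(K)=\sum_af_d\Big(\Big(\frac{a(e)-K}2\Big)_{e}\Big)\prod_vN^{2K}_{g(v)}(a_v;\varepsilon_v).$$

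By Lemma 1, each $w_d$ is a polynomial with $w_d(0)=0$. We have

$$\widetilde w=\sum_d(K+1)^{-d}w_d,\qquad w^I_{\Gamma,p}=\sum_dw_d .$$

So these two functions have the same linear coefficient, namely $c^I_{\Gamma,p}$. The terms of this kind therefore contribute

$$\sum_{\deg=m}\frac{c^I_{\Gamma,p}}{|\mathrm{Aut}\,\Gamma|}[\Gamma,p]. \tag{9}$$

The sum of (8) and (9) is zero. This proves Theorem B. ∎

## 4. Proofs of Theorem A and Corollary C

For $\zeta\in H^*(\overline{\mathcal M}_{g,n})$, let $\langle\langle W_1\cdots W_n;\zeta\rangle\rangle_g$ be the correlator with the pull-back of $\zeta$ inserted. We use three standard facts.

**(a)** The splitting axiom and the comparison of descendant and ancestor classes give

$$\langle\langle W_1\cdots W_n;[\Gamma,p]\rangle\rangle_g=\langle\langle W_1\cdots W_n\rangle\rangle_{\Gamma,p},$$

$$\langle\langle W_1\cdots W_n;\psi_1^m\rangle\rangle_g=\langle\langle T^m(W_1)W_2\cdots W_n\rangle\rangle_g .$$

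See [LP, §2] or [JW1, §§2.4–2.5].

**(b)** By [FP, Proposition 2], recalled in [JW1, §2.1],

$$\mathsf{FP}_{g,l}=\frac{(2l)!}{B_{2l}}\,\langle\langle\ ;\mathrm{ch}_{2l-1}(\mathbb E)\rangle\rangle_g ,$$

where $B_{2l}$ is the Bernoulli number.

**(c)** Mumford's formula [Mu] on $\overline{\mathcal M}_g$ reads

$$\frac{(2l)!}{B_{2l}}\,\mathrm{ch}_{2l-1}(\mathbb E)=\kappa_{2l-1}+\sum_{\deg=2l-1}\frac{\mu_{\Gamma,p}}{|\mathrm{Aut}\,\Gamma|}[\Gamma,p].$$

If $2l\ge g$, then $m=2l-1\ge g-1$, so Theorem B applies with $n=0$. Substituting it into (c) and applying (b) and (a) proves Theorem A.

For Corollary C, subtract Theorem B for $I=\emptyset$ from Theorem B for $I=\{1\}$, divide by $2$, and apply (a). ∎

## 5. Proof of Theorem D

We use three known facts about $\lambda_g\lambda_{g-1}$.

* It vanishes on every boundary divisor of $\overline{\mathcal M}_g$ and of $\overline{\mathcal M}_{g,1}$ [Fa].
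* The number $A_g=\int_{\overline{\mathcal M}_{g,1}}\psi_1^{g-1}\lambda_g\lambda_{g-1}=\int_{\overline{\mathcal M}_g}\kappa_{g-2}\lambda_g\lambda_{g-1}$ is nonzero [Fa].
* For $m,m'\ge0$ with $m+m'=g-2$, Faber's intersection number formula (see [LX]) gives
$$\int_{\overline{\mathcal M}_g}(\kappa_m\kappa_{m'}+\kappa_{g-2})\,\lambda_g\lambda_{g-1}=\frac{(2g-1)!!}{(2m+1)!!\,(2m'+1)!!}\,A_g .$$

The fraction exceeds $1$, because $(2g-1)!!/(2m'+1)!!\ge(2m+3)!!$. Hence

$$\int_{\overline{\mathcal M}_g}\kappa_m\kappa_{m'}\lambda_g\lambda_{g-1}\ne0. \tag{10}$$

The space of degree $0$ one-pointed stable maps to $\mathbb P^2$ is $\overline{\mathcal M}_{g,1}\times\mathbb P^2$, with virtual class $e(\mathbb E^\vee\boxtimes T_{\mathbb P^2})$. Let $H$ be the hyperplane class. The component of the virtual class of degree one on $\mathbb P^2$ is $-3H\lambda_g\lambda_{g-1}$.

*Part 1.* Let $m=2l-1\le g-2$ and $m'=g-2-m$. For $\zeta\in H^*(\overline{\mathcal M}_g)$, differentiate $\langle\langle\ ;\zeta\rangle\rangle_g$ along $\tau_{m'+1}(H)$, set $\mathbf t=0$, and take the part of curve degree $0$. The result is

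$$-3\int_{\overline{\mathcal M}_g}\zeta\,\kappa_{m'}\lambda_g\lambda_{g-1}.$$

This is zero for every $\zeta$ pushed forward from the boundary. By (b), (c) and (10), the same operation applied to $\mathsf{FP}_{g,l}$ gives a nonzero number.

*Part 2.* Take $W=\tau_{g-1-m}(H)$. For $\zeta\in H^*(\overline{\mathcal M}_{g,1})$, the degree $0$ part of $\langle\langle W;\zeta\rangle\rangle_g$ at $\mathbf t=0$ is

$$-3\int_{\overline{\mathcal M}_{g,1}}\zeta\,\psi_1^{g-1-m}\lambda_g\lambda_{g-1}.$$

This is zero for boundary classes, and it equals $-3A_g\neq0$ for $\zeta=\psi_1^m$. ∎

## 6. Examples

These computations check the normalisations and are not used in the proofs.

**Genus 2, $l=1$.** The relevant Verlinde numbers are $N_1^k(a,a;0)=(a+1)(k+1-a)$, and $N^k_1(a;0)=k+1-a$ for even $a$ and $0$ for odd $a$. For the nonseparating and the separating graph, (2) gives respectively

$$\frac{K(K+1)(K+2)(2K+1)(2K+3)}{60}\qquad\text{and}\qquad\frac{K(K+1)(K+2)(8K^2+36K+21)}{60}.$$

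The linear coefficients are $\frac1{10}$ and $\frac7{10}$. So Theorem B reads $\kappa_1=\frac15\delta_0+\frac75\delta_1$, which is Mumford's relation [Mu].

**Genus 3, $l=2$.** We pair the formula for $\kappa_3$ with $\lambda_3$. Only three decorated trees contribute, and the prefactor $2/(m-1)!$ equals $1$. In the table, "weight" is the number of equivalent choices of $p$ divided by $|\mathrm{Aut}\,\Gamma|$.

| Decorated graph | $c^\emptyset_{\Gamma,p}$ | weight | $\int\lambda_3\,[\Gamma,p]$ |
|---|---|---|---|
| genus 2 joined to genus 1, with $\psi^2$ on the genus 2 side | $13/11$ | $1$ | $7/(5760\cdot24)$ |
| chain of three genus 1 vertices, with one $\psi$ on the middle vertex | $-4/11$ | $1$ | $1/24^3$ |
| rational vertex with three elliptic tails | $-48/385$ | $1/6$ | $1/24^3$ |

The total is

$$\frac1{24^3}\Big(\frac{91}{110}-\frac4{11}-\frac8{385}\Big)=\frac{31}{967680}.$$

This is the known value of $\int_{\overline{\mathcal M}_{3}}\kappa_3\lambda_3=\int_{\overline{\mathcal M}_{3,1}}\psi_1^4\lambda_3$ [FP].
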